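\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ve}{\varepsilon}

\title{A one-sided counterexample to the subdivision conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sub(F)$ be the graph obtained from $F$ by subdividing each edge once. Kang, Kim, and Liu conjectured that if $F$ is bipartite and $\ex(n,F)=O(n^{1+\alpha})$, then $\ex(n,\sub(F))=O(n^{1+\alpha/2})$.

We disprove the corresponding statement for Zarankiewicz numbers: there is a graph $F$ on $15$ vertices with $z(n,F)=O(n^{1+5/13})$ and $z(n,\sub(F))=\Omega(n^{1+1/5})$. For ordinary extremal numbers, we show that the conjectured bound fails once a single edge may be subdivided twice. It also follows that the subdivision conjecture and the Erd\H{o}s--Simonovits conjecture $z(n,H)=O(\ex(n,H))$ cannot both be true. We do not settle the subdivision conjecture in its original form.
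\end{abstract}

\section{Introduction}

For a graph $H$, we write $\ex(n,H)$ for the maximum size of an $n$-vertex graph with no subgraph isomorphic to $H$. Its order of magnitude is unknown for most bipartite $H$, so it is valuable to know how it changes under simple operations on $H$. One such operation replaces the edges of a graph $F$ by internally disjoint paths of length two. We denote the result by $\sub(F)$. Kang, Kim, and Liu \cite{KKL} predicted that this operation at least halves the exponent of the extremal average degree.

\begin{conjecture}[Subdivision conjecture, \cite{KKL}]\label{conj:KKL}
If $F$ is bipartite and $\ex(n,F)=O(n^{1+\alpha})$, where $\alpha>0$, then $\ex(n,\sub(F))=O(n^{1+\alpha/2})$.
\end{conjecture}

They showed that Conjecture \ref{conj:KKL} implies the rational exponents conjecture of Erd\H{o}s and Simonovits. Conlon, Janzer, and Lee \cite{CJL} supported it by proving that $\ex(n,\sub(K_{s,t}))=O(n^{3/2-1/(2s)})$. Further evidence comes from the bounds of Janzer \cite{Janzer2} and of Jiang and Qiu \cite{JQ} for longer subdivisions of $K_{s,t}$. The recent proof of the rational exponents conjecture, claimed by Epoch AI and presented in \cite{rational}, bypasses Conjecture \ref{conj:KKL} by using the following variant.

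\begin{theorem}[see \cite{rational}]
Let $F$ be a connected bipartite graph with $\ex(n,F)=O(n^{1+\alpha})$, where $0\le\alpha\le1$. Form $F_k$ by replacing each edge of $F$ by a path of length $k$ and adding, for each part of $F$, a vertex joined to that part. Then $\ex(n,F_k)=O(n^{1+1/(k+1-\alpha)})$.
\end{theorem}

Bipartite extremal problems also have a one-sided form. Let $H$ be a connected bipartite graph with parts $U,W$. The \emph{Zarankiewicz number} $z(n,H)$ is the maximum size of a bipartite graph with parts $A,B$ of order $n$ that has no copy of $H$ with $U\subseteq A$ and $W\subseteq B$. It does not depend on which part is called $U$. Passing to a maximum cut shows that $\ex(n,H)\le 2z(n,H)$. Erd\H{o}s and Simonovits conjectured a converse.

\begin{conjecture}[Erd\H{o}s and Simonovits, see \cite{FS}]\label{conj:ES}
Every connected bipartite graph $H$ satisfies $z(n,H)=O(\ex(n,H))$.
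\end{conjecture}

Dong, Gao, and Liu \cite{DGL} related this conjecture to the effect of gluing bipartite graphs together.

We show that Conjecture \ref{conj:KKL} becomes false under either of two small changes. The first replaces $\ex$ by $z$ in both the hypothesis and the conclusion. The second keeps $\ex$ and makes one subdividing path longer.

\begin{theorem}[Main theorem]\label{thm:main}
There are connected bipartite graphs $F$ and $F^*$ with the following properties.
\begin{enumerate}
\item $z(n,F)=O(n^{1+5/13})$, while $z(n,\sub(F))=\Omega(n^{1+1/5})$.
\item $\ex(n,F^*)=O(n^{1+3/8})$, while $\ex(n,H)=\Omega(n^{1+1/5})$ for a bipartite graph $H$ obtained from $F^*$ by subdividing one edge twice and every other edge once.
\end{enumerate}
\end{theorem}

Both $5/26$ and $3/16$ are less than $1/5$, so each failure is by a power of $n$.

\begin{corollary}\label{cor:both}
At least one of Conjectures \ref{conj:KKL} and \ref{conj:ES} is false.
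\end{corollary}

Theorem \ref{thm:main} falls short of disproving Conjecture \ref{conj:KKL} itself, because our construction excludes $\sub(F)$ in only one of its two orientations. It does rule out any proof of that conjecture which places the vertices of $F$ in a prescribed side of a bipartite host, even a regular host.

\section{Auxiliary theorems and deduction of the main theorem}

\begin{definition}
From now on, $F$ is the graph with vertices $v$, $w_j$, $x_i$, $y_{i,j}$ and edges
\[ vw_j,\qquad w_jy_{i,j},\qquad y_{i,j}x_i \qquad (1\le i\le 2,\ 1\le j\le 4). \]
We call $v$ the \emph{apex} of $F$, and also of $\sub(F)$.
\end{definition}

Thus $F$ consists of four paths of length four between $x_1$ and $x_2$, with an apex joined to their midpoints. It is the graph $L_{2,4}(2)$ of \cite{CJL}, where the bound $\ex(n,F)=O(n^{7/5})$ is proved. A theorem of Jiang and Qiu \cite{JQ} gives $\ex(n,\sub(F))=O(n^{6/5})$. These two bounds hold with any fixed number of paths in place of four. With four paths, we can improve the first.

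\begin{theorem}\label{thm:upper}
We have $\ex(n,F)=O(n^{11/8})$ and $z(n,F)=O(n^{18/13})$.
\end{theorem}

In contrast, four paths already attain the exponent $6/5$ in the one-sided problem for the subdivision.

\begin{theorem}\label{thm:lower}
For every prime $q\ge5$, there is a $q$-regular bipartite graph with parts $A,B$ of order $q^5$ that has no copy of $\sub(F)$ with apex in $A$.
\end{theorem}

To pass to ordinary extremal numbers, we use gluing in the manner of Dong, Gao, and Liu \cite{DGL}. Given a graph $J$ with a distinguished vertex, called its \emph{root}, let $J[k]$ consist of two disjoint copies of $J$ whose roots are joined by a new path of length $k$.

\begin{theorem}\label{thm:glue}
Let $J$ be a connected rooted bipartite graph with at least one edge. Then $\ex(n,J[2])=O(\ex(n,J)+n)$, and $\ex(2n,J[k])\ge z(n,J)$ for every odd $k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:both} using Theorems \ref{thm:upper}, \ref{thm:lower}, \ref{thm:glue}]
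For large $n$, choose a prime $q$ with $n^{1/5}/2\le q\le n^{1/5}$. Adding isolated vertices to the graph of Theorem \ref{thm:lower} gives
\[ z(n,\sub(F))\ge q^6=\Omega(n^{6/5}). \]
Together with Theorem \ref{thm:upper}, this proves part 1.

Root $F$ and $\sub(F)$ at the apex, and put $F^*=F[2]$ and $H=\sub(F)[5]$. Both graphs are connected and bipartite. Since $\sub(F^*)=\sub(F)[4]$, the graph $H$ is a subdivision of $F^*$ of the required kind. Theorems \ref{thm:upper} and \ref{thm:glue} give $\ex(n,F^*)=O(n^{11/8})$ and $\ex(2n,H)\ge z(n,\sub(F))$. This proves part 2.

Finally, if both conjectures held, we would have $z(n,\sub(F))=O(\ex(n,\sub(F)))=O(n^{19/16})$, contrary to part 1.
\end{proof}

The three auxiliary theorems are proved in Sections \ref{sec:prelim}, \ref{sec:upper} and \ref{sec:lower}.

\section{Notation and standard tools}

We write $N(a)$ for the neighborhood of a vertex $a$. A set or tuple of distinct vertices is \emph{$\mu$-heavy} if its members have at least $\mu$ common neighbors. A pair is \emph{heavy} if it is $9$-heavy, and \emph{light} otherwise. A graph is \emph{$K$-almost-regular} if its maximum degree is at most $K$ times its minimum degree.

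We use Jiang and Seiver's form of the regularization lemma of Erd\H{o}s and Simonovits \cite{ES}.

\begin{lemma}[\cite{JS}]\label{lem:reg}
For each $0<\alpha<1$ there is a $K$ such that the following holds for $c\ge1$ and sufficiently large $n$. Every $n$-vertex graph with at least $cn^{1+\alpha}$ edges has a $K$-almost-regular subgraph with $m\ge1$ vertices and at least $\frac{2c}{5}m^{1+\alpha}$ edges.
\end{lemma}

A \emph{sunflower} with \emph{kernel} $Z$ is a family of sets in which every two members intersect exactly in $Z$.

\begin{lemma}[\cite{ER}]\label{lem:sunflower}
Every family of more than $k!(r-1)^k$ distinct $k$-sets contains a sunflower with $r$ members.
\end{lemma}

We also need a case of the K\H{o}v\'ari--S\'os--Tur\'an theorem.

\begin{lemma}[\cite{KST}]\label{lem:KST}
A $K_{2,4}$-free graph on $s$ vertices has at most $2s^{3/2}$ edges.
\end{lemma}

\section{Embedding lemmas and proof of Theorem \ref{thm:glue}}\label{sec:prelim}

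In the next three lemmas, $G$ is a $K$-almost-regular bipartite graph with parts $A,B$ and minimum degree $d$, and $G$ has no copy of $F$ with apex in $A$. The first two lemmas adapt the treatment of heavy and light pairs by Conlon and Lee \cite{CL} and Janzer \cite{Janzer1}.

\begin{lemma}\label{lem:pairs}
If $a\in A$ and $S\subseteq N(a)$, then $S$ contains at most $2|S|^{3/2}$ unordered heavy pairs.
\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{lem:KST} gives distinct $x_1,x_2,w_1,\dots,w_4\in S$ such that all eight pairs $\{x_i,w_j\}$ are heavy. Each has at least eight common neighbors other than $a$. We can therefore choose distinct common neighbors $y_{i,j}\ne a$ for them. This gives a copy of $F$ with apex $a$.
\end{proof}

\begin{lemma}\label{lem:stars}
Let $k\in\{2,3\}$ and $\mu\ge100$. There are at most $2^{10}K^2|A|d^2/\mu$ tuples $(b,a_1,\dots,a_k)$ such that $b\in B$ and $(a_1,\dots,a_k)$ is a $\mu$-heavy tuple in $N(b)$.
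\end{lemma}
\begin{proof}
For a $\mu$-heavy $k$-tuple $\mathbf a$ in $A$, let $s(\mathbf a)$ be the size of its common neighborhood. We must bound $\sum s(\mathbf a)$, where the sum runs over all such tuples.

For $s\ge100$ we have $\binom s2-2s^{3/2}\ge s^2/4$. By Lemma \ref{lem:pairs}, the common neighborhood of $\mathbf a$ therefore contains at least $s(\mathbf a)^2/4$ light pairs. At most $|A|(Kd)^2/2$ pairs in $B$ have a common neighbor, and each light pair is counted for at most $8^3$ tuples. Hence
\[ \mu\sum s(\mathbf a)\le\sum s(\mathbf a)^2\le 4\cdot8^3\cdot\frac{|A|(Kd)^2}{2}=2^{10}K^2|A|d^2. \qedhere \]
\end{proof}

The next lemma uses two ways of assembling $F$. We try to find it with a given apex $v$. If this fails because many paths share a vertex, then the shared vertex becomes the apex of another copy. Put $M=4\cdot4!\cdot18^4$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $\mu\ge1$, let $v\in A$, and let $w_1,\dots,w_4$ be distinct neighbors of $v$. Let $X\subseteq B\setminus\{w_1,\dots,w_4\}$. Suppose that for each $x\in X$ there are distinct vertices $y_1(x),\dots,y_4(x)\in A\setminus\{v\}$ such that
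\begin{enumerate}
\item $y_j(x)$ is adjacent to $w_j$ and to $x$, for each $j$;
\item no three of $y_1(x),\dots,y_4(x)$ form a $\mu$-heavy set.
\end{enumerate}
Then $|X|\le M\mu$.
\end{lemma}
\begin{proof}
Suppose that $|X|>M\mu$, and write $Y(x)=\{y_1(x),\dots,y_4(x)\}$. If $|Y(x)\cap Y(x')|\ge3$, then $x'$ is a common neighbor of one of the four triples in $Y(x)$. For each $x$, this happens for at most $4\mu$ vertices $x'$, including $x$ itself. So we can greedily select more than $4!\cdot18^4$ vertices of $X$ whose sets $Y(x)$ pairwise share at most two vertices. By Lemma \ref{lem:sunflower}, there is a set $X'$ of $19$ of them whose sets form a sunflower. Its kernel $Z$ has size at most two.

Suppose that $Z=\emptyset$. For distinct $x,x'\in X'$, the vertices $v,w_1,\dots,w_4,x,x'$ and the eight vertices of $Y(x)\cup Y(x')$ form a copy of $F$ with apex $v$, a contradiction.

So we may pick $y\in Z$. For each $x\in X'$ there are indices $i<j$ with $y_i(x),y_j(x)\notin Z$. As there are only six pairs of indices, one pair $i,j$ works for four vertices $x^1,\dots,x^4\in X'$. The eight vertices $y_i(x^\ell),y_j(x^\ell)$ are distinct and differ from $y$. Hence
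\[ w_i\; y_i(x^\ell)\; x^\ell\; y_j(x^\ell)\; w_j \qquad (1\le \ell\le4) \]
are four internally disjoint paths of length four. Their midpoints are all adjacent to $y$. This is a copy of $F$ with apex $y\in A$, again a contradiction.
\end{proof}

We end the section with the gluing theorem. A first-moment argument is used for a related gluing statement in \cite{short}.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
If $k$ is odd, then the two roots of a copy of $J[k]$ in a bipartite graph lie in different parts. Such a copy contains $J$ in both orientations, so $\ex(2n,J[k])\ge z(n,J)$.

Now let $G$ be any $J[2]$-free graph on $n$ vertices, and put $h=|V(J)|$. Call a vertex $a$ \emph{flexible} if, for every set $Z\subseteq V(G)\setminus\{a\}$ of size at most $h+1$, some copy of $J$ rooted at $a$ avoids $Z$.

No vertex $u$ has two flexible neighbors $a,b$. Otherwise we could take a copy of $J$ rooted at $a$ that avoids $\{u,b\}$, and then a copy rooted at $b$ that avoids $u$ and the first copy. These would form $J[2]$. It follows that at most $n$ edges have a flexible end.

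For each vertex $a$ that is not flexible, fix a set $Z_a$ witnessing this. Let $E$ be the set of edges $ab$ with no flexible end such that $a\notin Z_b$ and $b\notin Z_a$. Then $|E|\ge e(G)-(h+2)n$. Choose $R\subseteq V(G)$ uniformly at random, and let
\[ R'=\{a\in R: a\text{ is not flexible and }Z_a\cap R=\emptyset\}. \]
The graph $G[R']$ is $J$-free, and it contains each edge of $E$ with probability at least $2^{-2h-4}$. Therefore $e(G)\le 2^{2h+4}\ex(n,J)+(h+2)n$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Both bounds come from one count of quadruples of paths of length three. Fix $K\ge1$, and put $L=2^{14}K^3$ and $\ve=1/(16L^3)$.

\begin{proposition}\label{prop:count}
There is a constant $C=C(K)$ with the following property. Let $G$ be a $K$-almost-regular bipartite graph on $m$ vertices, with parts $A,B$ and minimum degree $d$, that has no copy of $F$ with apex in $A$. Suppose that $p:=d^3/(4m)\ge C$. Let $\mu\ge1$, and let $E_0$ be a set of at most $|A|d/(10K^2)$ edges satisfying the following condition.
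\begin{itemize}
\item[$(*)$] Whenever $x\in B$, $t\ge p$, and $Y$ is a set of at most $t$ vertices joined to $x$ by edges outside $E_0$, there are at most $\ve t^3$ ordered $\mu$-heavy triples in $Y$.
\end{itemize}
Then $d^8\le C\mu m^3$.
\end{proposition}
\begin{proof}
Taking $C$ large makes both $p$ and $d$ large in terms of $K$. Call a path $vwyx$ with $v\in A$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\{v,y\}$ is not $L$-heavy,
\item[(b)] $\{w,x\}$ is light, and
\item[(c)] $yx\notin E_0$.
\end{enumerate}
At least $|A|d(d-1)^2\ge0.9|A|d^3$ paths of length three start in $A$. By Lemma \ref{lem:stars}, condition (a) fails for at most
\[ \frac{2^{10}K^2|A|d^2}{L}\cdot Kd=\frac{|A|d^3}{16} \]
of them. By Lemma \ref{lem:pairs} applied to $N(y)$, condition (b) fails for at most $|A|\cdot4(Kd)^{3/2}\cdot Kd\le0.1|A|d^3$ of them. Condition (c) fails for at most $|E_0|(Kd)^2\le0.1|A|d^3$ of them. We may therefore fix a vertex $v\in A$ at which at least $d^3/2$ admissible paths start.

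Let $t(x)$ be the number of admissible paths from $v$ to $x$, and let $X_0=\{x\in B:t(x)\ge p\}$. Then
\begin{equation}\label{eq:mass}
\sum_{x\in X_0}t(x)\ge d^3/2-mp=d^3/4.
\end{equation}
A \emph{bundle} ending at $x$ is an ordered quadruple of internally disjoint admissible paths $vw_jy_jx$, $1\le j\le4$, such that no three of the $y_j$ form a $\mu$-heavy set.

Fix $x\in X_0$ and write $t=t(x)$. By (a) and (b), each vertex is internal to at most $L$ admissible paths from $v$ to $x$. Among the $t^4$ ordered quadruples of these paths, at most $6\cdot 2L\cdot t^3\le t^4/4$ therefore have two members with a common internal vertex. Now apply $(*)$ to the set of third vertices of the $t$ paths. It shows that at most $4\cdot\ve t^3\cdot L^3\cdot t=t^4/4$ quadruples have a $\mu$-heavy triple among their third vertices. Thus at least $t^4/2$ bundles end at $x$. By \eqref{eq:mass}, the total number of bundles is at least
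\[ \frac12\sum_{x\in X_0}t(x)^4\ge\frac{p^3d^3}{8}=\frac{d^{12}}{2^9m^3}. \]

On the other hand, there are at most $(Kd)^4$ choices for $(w_1,\dots,w_4)$. For each, Lemma \ref{lem:key} leaves at most $M\mu$ choices for $x$. Condition (b) then leaves at most $8^4$ choices for $(y_1,\dots,y_4)$. Comparing the two estimates gives $d^8\le2^{21}K^4M\mu m^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $G$ be a $K$-almost-regular bipartite graph on $m$ vertices, with parts $A,B$ and minimum degree $d$. We claim the following, with implied constants depending only on $K$.
\begin{enumerate}
\item If $G$ is $F$-free, then $d=O(m^{3/8})$.
\item If $G$ has no copy of $F$ with apex in $A$, then $d=O(m^{5/13})$.
\end{enumerate}
These claims give the theorem. Indeed, apply Lemma \ref{lem:reg} with $\alpha=3/8$ to a maximum cut of an $F$-free graph, or with $\alpha=5/13$ to a graph attaining $z(n,F)$. If the edge count allowed an arbitrarily large $c$, the resulting subgraph would have $d\ge\frac{4c}{5K}m^\alpha$, contradicting the relevant claim.

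In both claims we may assume that $p=d^3/(4m)$ exceeds any given constant, since otherwise $d=O(m^{1/3})$.

For the first claim, take $\mu=9$ and $E_0=\emptyset$. Since $G$ is $F$-free, Lemma \ref{lem:pairs} also holds with $A$ and $B$ exchanged. The first two entries of a $9$-heavy triple form a heavy pair. So a set $Y$ as in $(*)$ contains at most $4t^{3/2}\cdot t\le\ve t^3$ ordered $9$-heavy triples. Proposition \ref{prop:count} gives $d^8=O(m^3)$.

For the second claim, take
\[ \mu=\max\left\{100,\ \frac{10\cdot2^{10}K^4d}{\ve p^2}\right\}. \]
Let $E_0$ consist of the edges $yx$, with $y\in A$, for which $N(x)$ contains more than $\ve p^2$ ordered $\mu$-heavy triples with first entry $y$. By Lemma \ref{lem:stars},
\[ |E_0|\le\frac{2^{10}K^2|A|d^2}{\mu\ve p^2}\le\frac{|A|d}{10K^2}. \]
A set $Y$ as in $(*)$ contains at most $t\cdot\ve p^2\le\ve t^3$ ordered $\mu$-heavy triples. Proposition \ref{prop:count} now gives
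\[ d^8=O(\mu m^3)=O(m^3+m^5/d^5). \]
Hence $d=O(m^{3/8}+m^{5/13})=O(m^{5/13})$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The host graph is classical. It is an affine part of the dual of the split Cayley hexagon of Tits \cite{Tits}, written in terms of a twisted cubic (compare \cite{BL}). The use of generalized hexagons as extremal graphs goes back to Benson \cite{Benson}. The proof below needs no facts about hexagons.

Let $q\ge5$ be prime. For $u=(u_0,u_1,u_2,u_3)$ and $u'$ in $\Fq^4$, put
\[ \omega(u,u')=u_0u_3'-3u_1u_2'+3u_2u_1'-u_3u_0'. \]
This is an alternating bilinear form. Writing $\gamma(t)=(1,t,t^2,t^3)$, we have $\omega(\gamma(s),\gamma(t))=(t-s)^3$. Let $A$ be the group on $\Fq^4\times\Fq$ with product
\[ (u,\zeta)(u',\zeta')=(u+u',\ \zeta+\zeta'+\omega(u,u')). \]
Put $h(a,t)=(a\gamma(t),0)$. The sets $U_t=\{h(a,t):a\in\Fq\}$, for $t\in\Fq$, are $q$ distinct subgroups of order $q$. Let $B$ be the set of all their left cosets, and let $G$ join each element of $A$ to the cosets containing it. Then $|A|=|B|=q^5$ and $G$ is $q$-regular. Left multiplication by any element of $A$ is an automorphism of $G$.

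Every path of length six that starts at the identity has the form
\begin{equation}\label{eq:path}
1,\quad U_{t_1},\quad h_1,\quad h_1U_{t_2},\quad h_1h_2,\quad h_1h_2U_{t_3},\quad h_1h_2h_3,
\end{equation}
where $h_i=h(a_i,t_i)$, each $a_i$ is nonzero, $t_1\ne t_2$ and $t_2\ne t_3$. We attach a polynomial to the last vertex, from which the start of the path can be read off once $t_1$ is known.

\begin{lemma}\label{lem:cubic}
For each $x\in A$ there is a polynomial $g_x\in\Fq[T]$ of degree at most three such that every path \eqref{eq:path} ending at $x$ satisfies
\[ g_x(t_1)=\frac1{a_1}\qquad\text{and}\qquad g_x'(t_1)=\frac{3}{a_1(t_1-t_2)}. \]
\end{lemma}
\begin{proof}
Write $x=(u,\zeta)$, and define
\[ S=\begin{pmatrix}u_0u_2-u_1^2&\frac12(u_0u_3-u_1u_2+\zeta)\\[2pt] \frac12(u_0u_3-u_1u_2-\zeta)&u_1u_3-u_2^2\end{pmatrix}, \]
\[ r(T)=\begin{pmatrix}u_2-2u_1T+u_0T^2\\ u_3-2u_2T+u_1T^2\end{pmatrix},\qquad e(T)=\begin{pmatrix}1\\T\end{pmatrix}. \]
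If $S$ is invertible, let $g_x(T)=r(T)^{\top}S^{-1}e(T)$. Otherwise let $g_x=0$. This polynomial has degree at most three and depends only on $x$.

Consider a path \eqref{eq:path} ending at $x$. The group law gives
\[ u_k=\sum_{i=1}^3a_it_i^k\quad(0\le k\le3),\qquad \zeta=\sum_{i<j}a_ia_j(t_j-t_i)^3. \]
Put $c_{ij}=a_ia_j(t_j-t_i)^2$ and $e_i=e(t_i)$. Expanding, we obtain
\begin{align*}
u_0u_2-u_1^2&=\sum_{i<j}c_{ij}, & u_1u_3-u_2^2&=\sum_{i<j}c_{ij}t_it_j,\\
u_0u_3-u_1u_2&=\sum_{i<j}c_{ij}(t_i+t_j), & \zeta&=\sum_{i<j}c_{ij}(t_j-t_i).
\end{align*}
Consequently,
\begin{equation}\label{eq:expand}
S=\sum_{i<j}c_{ij}e_ie_j^{\top}\qquad\text{and}\qquad r(T)=\sum_{i=1}^3a_i(t_i-T)^2e_i.
\end{equation}
Let
\[ \rho=r(t_1)=a_2(t_2-t_1)^2e_2+a_3(t_3-t_1)^2e_3. \]
Since $t_1\ne t_2$, the vectors $e_1,e_2$ form a basis of $\Fq^2$. Since $t_2\ne t_3$ and $a_2(t_2-t_1)^2\neq0$, so do $\rho,e_3$. By \eqref{eq:expand},
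\[ S=a_1e_1\rho^{\top}+c_{23}e_2e_3^{\top}
=\begin{pmatrix}e_1&e_2\end{pmatrix}\begin{pmatrix}a_1&0\\0&c_{23}\end{pmatrix}\begin{pmatrix}\rho&e_3\end{pmatrix}^{\top}. \]
As $a_1$ and $c_{23}$ are nonzero, $S$ is invertible. Write
\[ e(T)=\beta_1(T)e_1+\beta_2(T)e_2,\qquad r(T)=\lambda_1(T)\rho+\lambda_2(T)e_3. \]
The factorization of $S$ gives
\[ g_x=\frac{\lambda_1\beta_1}{a_1}+\frac{\lambda_2\beta_2}{c_{23}}. \]
Here $\beta_1=(t_2-T)/(t_2-t_1)$. Both $\beta_2$ and $\lambda_2$ vanish at $t_1$, so the second summand is divisible by $(T-t_1)^2$. Modulo $(T-t_1)^2$, the term $i=1$ in the formula \eqref{eq:expand} for $r(T)$ vanishes. Comparing coefficients of $e_2$ in the basis $e_2,e_3$ then gives $\lambda_1\equiv\beta_1^2$. Therefore
\[ g_x(T)\equiv\frac1{a_1}\left(\frac{t_2-T}{t_2-t_1}\right)^3\pmod{(T-t_1)^2}. \]
Taking the value and the formal derivative at $t_1$ proves the lemma.
\end{proof}

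\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that $G$ contains a copy of $\sub(F)$ with apex in $A$. Then all vertices of $F$ are mapped into $A$, and the subdividing vertices are mapped to distinct cosets. We identify the vertices of $F$ with their images. After a left multiplication, we may assume that $v$ is the identity.

Write $w_j=h(b_j,s_j)$, where $b_j\ne0$. The edge $vw_j$ is subdivided by $U_{s_j}$, so $s_1,\dots,s_4$ are distinct. For each $i$ and $j$, the subdivided path $vw_jy_{i,j}x_i$ has the form \eqref{eq:path}. Lemma \ref{lem:cubic} gives
\[ g_{x_1}(s_j)=\frac1{b_j}=g_{x_2}(s_j)\qquad(1\le j\le4). \]
Both polynomials have degree at most three, so $g_{x_1}=g_{x_2}$.

For $i=1,2$, let $w_1U_{\tau_i}$ be the coset that subdivides the edge $w_1y_{i,1}$. By the second identity of Lemma \ref{lem:cubic},
\[ \frac{3}{b_1(s_1-\tau_1)}=g_{x_1}'(s_1)=g_{x_2}'(s_1)=\frac{3}{b_1(s_1-\tau_2)}. \]
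Since $3\ne0$ in $\Fq$, we get $\tau_1=\tau_2$. So two different edges of $F$ are subdivided by the same vertex of $G$, a contradiction.
\end{proof}

\end{document}
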